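\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Pica}{\mathrm{Pic}^{\mathrm{adm}}}
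\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Prequantization of log Picard algebroids along arbitrary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the prequantization problem for every log Picard algebroid along every reduced divisor in a complex manifold. Such an algebroid has integral periods on the complement if and only if it is the sheaf of symmetries of a meromorphic line bundle defined away from the singular points of the divisor. Gualtieri and Luk had treated locally trivial algebroids along a simple normal crossings divisor in a projective manifold. We also classify the algebroids and the bundles. Besides the periods there is one further invariant, a local cohomology class, and this invariant is locally absent exactly when the divisor is strongly Euler homogeneous in codimension two. In that case, on a projective manifold, the bundles are classified by the full Deligne--Beilinson group $H^2_{\mathcal D}(U,\ZZ(1))$ of the complement $U$, and the algebroids act on total spaces which map onto the whole manifold. An example shows that this last property can fail for other divisors.
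\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The invariant vector fields on a holomorphic principal $\CC^*$-bundle form its Atiyah algebroid~\cite{Atiyah}, the basic example of a Picard algebroid~\cite{BB}. By a theorem of Weil~\cite{Weil}, the only obstruction to passing back from an algebroid to a bundle is topological: the periods must be integral. Gualtieri and Luk~\cite{GL} developed a logarithmic version of this theory, concerning extensions by $\OO_X$ of the sheaf of vector fields tangent to a divisor $D\subset X$. They proved that such a \emph{log Picard algebroid} is the Atiyah algebroid of a meromorphic line bundle if and only if its periods on $U=X\setminus D$ are integral~\cite[Theorem 3.22]{GL}. Their theorem has three hypotheses: $X$ is projective, $D$ has simple normal crossings, and the algebroid is locally trivial. The last of these excludes all classes of weight four, such as that of the Deligne line bundle on $\CC^*\times\CC^*$.

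We remove all three hypotheses. Theorem~\ref{preq} states that, \emph{for any reduced divisor in any complex manifold, a log Picard algebroid is prequantizable if and only if its periods on $U$ are integral}. The Atiyah algebroid of a meromorphic line bundle on $X$ is locally trivial, so the class of prequantum objects has to be enlarged. It suffices to allow meromorphic line bundles on $X\setminus\Sing D$: the algebroid is recovered on all of $X$ as the sheaf of invariant holomorphic vector fields on the total space. The bundle extends across precisely those points near which the algebroid is trivial, so the theorem contains that of~\cite{GL}.

In Section~\ref{sec2} we classify log Picard algebroids in the same generality (Theorem~\ref{class}). Here the normal crossings answer does not persist. A second invariant appears, which we call the \emph{irregularity}. It takes values in the sheaf $\cK$ of classes in $\cH^2_{\Sing D}(\OO_X)$ killed by all logarithmic vector fields. For $X$ compact K\"ahler, the group of log Picard algebroids is an extension
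\[
0\to F^1H^2(U,\CC)\to \PA(X,D)\to H^0(X,\cK)\to 0 .
\]
We show in Theorem~\ref{euler} that $\cK=0$ if and only if $D$ is strongly Euler homogeneous in codimension two. On a surface, the stalks of $\cK$ have dimension $\mu-\tau$, the difference of the Milnor and Tjurina numbers. Local cohomology classes killed by logarithmic vector fields were used before as obstructions to the logarithmic comparison theorem, by Calder\'on Moreno, Mond, Narv\'aez Macarro and Castro Jim\'enez~\cite{CMNC} and by Granger and Schulze~\cite{GS}, and we adapt their trace argument. The count $\mu-\tau$ is dual to Varchenko's count of moduli of volume forms~\cite{Var}.

In Section~\ref{sec3} we classify the prequantum bundles and prove the prequantization theorem. For $X$ projective, the bundles with zero irregularity form the Deligne--Beilinson group $H^2_{\mathcal D}(U,\ZZ(1))$. This group differs in general from the algebraic Picard group of $U$ (see~\cite{Hamm}), and the meromorphic line bundles of~\cite{GL} account only for its classes of weight at most three. A different description of it, on the Kato--Nakayama space, is given in~\cite{KNU}. We also show that when the irregularity is zero, the total space may be completed so as to map onto $X$.

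In Section~\ref{sec4} we give local normal forms in the normal crossings case, and construct prequantum bundles whose Chern classes lie outside $F^1$. We end with an integral algebroid for which no total space maps onto $X$. The omission of some singular points is therefore unavoidable in a theorem valid for all divisors.

\section{Logarithmic Picard algebroids}\label{sec2}

Throughout, $X$ is a connected complex manifold of dimension $n$ and $D\subset X$ is a reduced divisor. All sheaves are analytic. We put $U=X\setminus D$ and $Z=\Sing D$. For $V\subset X$ open we put $V^\circ=V\setminus Z$ and write $(V,D)$ for $(V,D\cap V)$. The inclusions of $U$ and $X^\circ$ in $X$ are $j$ and $\iota$, and $\ZZ(1)=2\pi i\ZZ$.

Let $\TT=\TT_X(-\log D)$ be the sheaf of vector fields preserving the ideal of $D$~\cite{Saito80}. It is coherent but need not be locally free. The flows of its sections preserve $Z$ and the local components of $D$. Since $Z$ has codimension at least two, Hartogs' theorem gives $\OO_X=\iota_*\iota^*\OO_X$ and $\TT=\iota_*\iota^*\TT$.

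\begin{Definition}
A \textbf{\textit{log Picard algebroid}} on $(X,D)$ is an exact sequence of $\OO_X$-modules
\[
0\to\OO_X\overset{e}{\to}\cA\overset{\sigma}{\to}\TT\to0
\]
with a $\CC$-bilinear Lie bracket on $\cA$, such that $\sigma$ preserves brackets, the section $e=e(1)$ is central, and $[a,hb]=h[a,b]+\sigma(a)(h)b$ for $h\in\OO_X$. Isomorphisms are required to preserve $e$, $\sigma$ and the bracket. The isomorphism classes form a group $\PA(X,D)$ under Baer sum.
\end{Definition}

For normal crossings divisors this is the definition of~\cite{GL}. A \emph{connection} is an $\OO_X$-linear splitting of $\sigma$, and it is \emph{flat} if it preserves brackets. Thus $\cA$ is trivial exactly when it has a flat connection. We do not assume that connections exist even locally.

\begin{Lemma}\label{hartogs}
Every log Picard algebroid satisfies $\cA=\iota_*\iota^*\cA$. Hence restriction to $X^\circ$ is fully faithful, and an algebroid $\cB$ on $(X^\circ,D)$ extends to $(X,D)$ if and only if $\iota_*\cB\to\TT$ is surjective.
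\end{Lemma}

\begin{proof}
For any $\cB$ the sequence $0\to\OO_X\to\iota_*\cB\to\TT$ is exact. If $\cB=\iota^*\cA$, the map $\cA\to\iota_*\cB$ induces the identity on $\OO_X$ and on $\TT$, so it is an isomorphism. The other assertions follow.
\end{proof}

Suppose for a moment that $D$ has normal crossings. The differences and curvatures of local connections give an isomorphism
\[
\PA(X,D)\cong\mathbb H^2(X,\Omega^{\geq1}_X(\log D)).
\]
This is \cite[Theorem 2.9]{GL}, whose proof is a \v Cech computation valid on any complex manifold. Together with the quasi-isomorphism $\Omega^\bullet_X(\log D)\simeq Rj_*\CC$ of \cite[3.1.8]{Del71}, it gives an exact sequence
\begin{equation}\label{nc}
H^1(U,\CC)\to H^1(X,\OO)\overset{d}{\to}\PA(X,D)\overset{c}{\to}H^2(U,\CC)\to H^2(X,\OO).
\end{equation}
Here $dv$ is obtained by gluing trivial algebroids with the differential of a cocycle representing $v$. Applying \eqref{nc} to polydiscs shows that every log Picard algebroid is trivial near each point of $X^\circ$.

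For arbitrary $D$, the restriction $\cA|_U$ is an ordinary Picard algebroid and so has a class $c(\cA)\in H^2(U,\CC)$. Signs are chosen so that the Atiyah algebroid $\cA_L$ of a line bundle has class $c_1(L)$. We say that $\cA$ has \textbf{\textit{integral periods}} if $c(\cA)$ lies in the image of $H^2(U,\ZZ(1))$.

\subsection{Resolution and local cohomology}

We fix a proper map of complex manifolds $\pi:Y\to X$, an isomorphism over $X^\circ$, such that the reduced divisor $E=\pi^{-1}(D)$ has normal crossings and
\begin{equation}\label{res}
R\pi_*\OO_Y=\OO_X,\qquad \pi_*\TT_Y(-\log E)=\TT,\qquad \pi(Y\setminus\Sing E)=X.
\end{equation}
To obtain it, begin with the canonical embedded resolution of $D$~\cite[\S13]{BM}. Locally on $X$ this is a finite sequence of blowups in smooth centres, which gives the first property. The centres are preserved by local isomorphisms of $(X,D)$, and in particular by the flows of logarithmic vector fields. These fields therefore lift at each step, which gives the second property (compare~\cite[\S4]{GKK}). Finally, for $k=n,n-1,\dots,2$, blow up the strict transform of the locus where $k$ branches of the normal crossings divisor meet. This preserves the first two properties. Above a point lying on exactly $k\geq2$ branches, it produces a dense open subset of $\PP^{k-1}$ along which the new divisor is smooth. This gives the third property.

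Let $\cH=\cH^2_Z(\OO_X)$ be the second local cohomology sheaf. By Scheja's theorem~\cite{Scheja}, $\cH^i_S(\OO_X)=0$ whenever $S$ is an analytic set of codimension greater than $i$. We use three consequences:
\begin{itemize}
\item $H^1_Z(V,\OO)=0$ and $H^2_Z(V,\OO)=\cH(V)$ for every open set $V$;
\item for $V$ Stein, the connecting map $\partial:H^1(V^\circ,\OO)\to\cH(V)$ is an isomorphism;
\item a section of $\cH$ supported in an analytic set of codimension at least three is zero.
\end{itemize}
Vector fields act on $\cH$ through their action on $\OO_X$.

\begin{Definition}
We denote by $\cK\subset\cH$ the subsheaf of classes annihilated by $\TT$.
\end{Definition}

For $V\subset X$ open, consider the maps of complexes
\begin{equation}\label{three}
R\Gamma(\pi^{-1}V,\Omega_Y^\bullet(\log E))\overset{\epsilon}{\longrightarrow}R\Gamma(\pi^{-1}V,\OO)\overset{r}{\longrightarrow}R\Gamma(V^\circ,\OO),
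\end{equation}
given by projection to degree zero and by restriction. The first complex computes $H^*(V\setminus D,\CC)$, and it restricts quasi-isomorphically to $R\Gamma(V^\circ,\Omega^\bullet(\log D))$. The second computes $H^*(V,\OO)$. Writing $\Fib$ for the mapping cone shifted by $-1$, we thus have
\[
H^2(\Fib\epsilon)=\PA(\pi^{-1}V,E),\qquad H^2(\Fib r\epsilon)=\PA(V^\circ,D),\qquad H^k(\Fib r)=H^k_Z(V,\OO).
\]
The distinguished triangle $\Fib\epsilon\to\Fib r\epsilon\to\Fib r$ gives an exact sequence
\begin{equation}\label{irrseq}
0\to\PA(\pi^{-1}V,E)\to\PA(V^\circ,D)\overset{\irr}{\longrightarrow}\cH(V).
\end{equation}
The second map of the triangle also gives a commutative diagram with exact rows, compatible with shrinking $V$:
\begin{equation}\label{ladder}
\vcenter{\xymatrix@C=1.3em{
H^1(V\setminus D,\CC)\ar[r]\ar[d]^{\epsilon}&H^1(V^\circ,\OO)\ar[r]^-{d}\ar@{=}[d]&\PA(V^\circ,D)\ar[r]^-{c}\ar[d]^{\irr}&H^2(V\setminus D,\CC)\ar[r]\ar[d]^{\epsilon}&H^2(V^\circ,\OO)\ar@{=}[d]\\
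H^1(V,\OO)\ar[r]^-{r}&H^1(V^\circ,\OO)\ar[r]^-{\partial}&\cH(V)\ar[r]^-{\kappa}&H^2(V,\OO)\ar[r]^-{r}&H^2(V^\circ,\OO).}}
\end{equation}

\begin{Definition}
We call $\irr\cB$ the \textbf{\textit{irregularity}} of $\cB$. The irregularity of an algebroid on $(X,D)$ is that of its restriction to $X^\circ$.
\end{Definition}

\begin{Proposition}\label{extend}
A log Picard algebroid $\cB$ on $(X^\circ,D)$ extends to $(X,D)$ if and only if $\irr\cB\in\cK(X)$. If $\irr\cB=0$, the extension is the direct image of a log Picard algebroid on $(Y,E)$.
\end{Proposition}

\begin{proof}
If $\irr\cB=0$, then by \eqref{irrseq} $\cB$ is the restriction of an algebroid $\cB_Y$ on $(Y,E)$. By \eqref{res} the sequence $0\to\OO_X\to\pi_*\cB_Y\to\TT\to0$ is exact, so $\pi_*\cB_Y$ is an extension of $\cB$.

In general, let $V$ be Stein and $\xi\in\TT(V)$. The local lifts of $\xi$ to $\cB$ form an $\OO$-torsor on $V^\circ$, whose class $o_\xi(\cB)\in H^1(V^\circ,\OO)$ is additive in $\cB$. Write $\irr\cB|_V=\partial v$. By \eqref{ladder}, the algebroid $\cB|_{V^\circ}-dv$ has zero irregularity. It therefore extends to $V$, and $\xi$ lifts to the extension because $H^1(V,\OO)=0$. Hence
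\[
o_\xi(\cB)=o_\xi(dv)=\pm\,\xi v .
\]
So $\xi$ lifts to $\cB(V^\circ)$ exactly when it annihilates $\irr\cB|_V$, and Lemma~\ref{hartogs} completes the proof.
\end{proof}

\subsection{Classification of log Picard algebroids}

\begin{Theorem}\label{class}
For any pair $(X,D)$ there is an exact sequence
\[
H^1(U,\CC)\overset{\epsilon}{\to}H^1(X,\OO)\to\PA(X,D)\xrightarrow{(c,\,\irr)}H^2(U,\CC)\oplus\cK(X)\xrightarrow{\epsilon-\kappa}H^2(X,\OO).
\]
In particular, if $X$ is Stein then $\PA(X,D)\cong H^2(U,\CC)\oplus\cK(X)$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{hartogs} and Proposition~\ref{extend}, $\PA(X,D)$ is the subgroup $\irr^{-1}\cK(X)$ of $\PA(X^\circ,D)$. It is thus enough to prove exactness with $\PA(X^\circ,D)$ and $\cH(X)$ in place of $\PA(X,D)$ and $\cK(X)$. We use \eqref{ladder} with $V=X$. The second map in the sequence is $d\circ r$, and consecutive maps compose to zero.

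Since $H^1_Z(X,\OO)=0$, the map $r$ is injective on $H^1$. Hence $d(rv)=0$ implies that $v$ is in the image of $\epsilon$. Next, if $c(\cB)=0$ then $\cB=dv$. If also $\irr\cB=0$, then $\partial v=0$ and $v$ is in the image of $r$. Finally, suppose $\epsilon\gamma=\kappa u$. Then $r\epsilon\gamma=0$, so $\gamma=c(\cB)$ for some $\cB$. As $\kappa(u-\irr\cB)=0$, we have $u-\irr\cB=\partial v$ for some $v$, and $\cB+dv$ has invariants $(\gamma,u)$.
\end{proof}

Applying the theorem to small balls gives a criterion for local triviality.

\begin{Corollary}\label{loctriv}
An algebroid $\cA$ is trivial near $x\in X$ if and only if $x$ has a neighbourhood $V$ such that $\irr\cA|_V=0$ and $c(\cA)|_{V\setminus D}=0$.
\end{Corollary}

\begin{Corollary}\label{kahler}
If $X$ is compact K\"ahler, there is an exact sequence
\[
0\to F^1H^2(U,\CC)\to\PA(X,D)\overset{\irr}{\longrightarrow}\cK(X)\to0,
\]
and the locally trivial algebroids correspond to the kernel of $F^1H^2(U,\CC)\to H^0(X,R^2j_*\CC)$.
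\end{Corollary}

\begin{proof}
By definition, $F^1H^2(U,\CC)$ is the image of $\mathbb H^2(Y,\Omega^{\geq1}_Y(\log E))$, which is $\ker\epsilon$. The map $H^k(X,\CC)\to H^k(X,\OO)$ is surjective by Hodge theory and factors through $\epsilon$, so $\epsilon$ is surjective in every degree. Now apply Theorem~\ref{class} and Corollary~\ref{loctriv}.
\end{proof}

For normal crossings, the last kernel is the group $F^1\cap W_3$ of \cite[Theorem 2.14]{GL}. Example~\ref{cone} shows that it can be smaller in general.

\subsection{Euler homogeneity}

We now determine when $\cK$ vanishes. Suppose $V$ is a polydisc with coordinates $(z_1,z_2,t)$, where $t\in\CC^{n-2}$, in which $Z=\{z_1=z_2=0\}$. The Stein cover of $V^\circ$ by the sets $\{z_i\neq0\}$ identifies $\cH(V)$ with the space of convergent series
\begin{equation}\label{series}
u=\sum_{a,b\geq1}u_{ab}(t)\,z_1^{-a}z_2^{-b}.
\end{equation}
A vector field acts by differentiating and then discarding the terms in which $z_1$ or $z_2$ has a nonnegative exponent. We begin with $n=2$.

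\begin{Proposition}\label{curves}
Let $C=\{g=0\}$ be a reduced singular curve germ in $(\CC^2,0)$, with Milnor number $\mu$ and Tjurina number $\tau$.
\begin{enumerate}
\item A series \eqref{series} killed by $g\partial_{z_1}$, $g\partial_{z_2}$ and $g_{z_1}\partial_{z_2}-g_{z_2}\partial_{z_1}$ is a finite sum.
\item The stalk $\cK_0$ has dimension $\mu-\tau$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We work with germs at the origin, whose maximal ideal is $\mm$. The residue pairs series $u$ with forms $\eta\in\Omega^2$, and the finite sums are exactly the functionals which vanish on some $\mm^k\Omega^2$. By Stokes' theorem,
\[
\Res((\xi u)\eta)=-\Res(u\,d\,i_\xi\eta).
\]
Let $N\subset\Omega^1$ be the module of forms whose pullback to $C\setminus 0$ vanishes, and let $N_0=g\Omega^1+\OO\,dg\subset N$. Then $u\in\cK_0$ if and only if $u$ annihilates $dN$, and the hypothesis of (1) says that $u$ annihilates $dN_0$.

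We claim that $\mm^k\Omega^2\subset dN_0$ for large $k$. The module $N/N_0$ has finite length, so the Artin--Rees lemma gives $l$ with $N\cap\mm^l\Omega^1\subset N_0$. Any $\eta\in\mm^k\Omega^2$ equals $d\beta$ with $\beta\in\mm^{k+1}\Omega^1$. On the normalization $\widetilde C$ we have $\beta=dh$, where $h$ vanishes to order at least $k$ at each point over the origin. The ideal $\mm^{l+1}\OO_C$ contains the product of $\mm^{l+1}$ and the conductor, which is an ideal of finite colength in $\OO_{\widetilde C}$. So for $k$ large, $h$ is the restriction of some $\tilde h\in\mm^{l+1}$. Then $\beta-d\tilde h\in N\cap\mm^l\Omega^1\subset N_0$ is a primitive of $\eta$. This proves the claim, and hence (1).

It follows that $\cK_0$ is dual to $\Omega^2/dN\cong\Omega^1/(N+d\OO)$. The dualizing module $\omega_C$ is generated by $dz_1/g_{z_2}=-dz_2/g_{z_1}$, so $\Omega^1/N=(g_{z_1},g_{z_2})\omega_C$ has codimension $\tau$ in $\omega_C$. Let $C$ have $\rho$ branches and put $\delta=\dim\OO_{\widetilde C}/\OO_C$. Then $\omega_C/\Omega^1_{\widetilde C}$ has dimension $\delta$, and $\Omega^1_{\widetilde C}/d\OO_C\cong\OO_{\widetilde C}/(\OO_C+\CC^\rho)$ has dimension $\delta-\rho+1$. By Milnor's formula $\mu=2\delta-\rho+1$~\cite[Theorem 10.5]{Milnor}, the subspace $d\OO_C$ has codimension $\mu$ in $\omega_C$. This proves (2).
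\end{proof}

For a compact K\"ahler surface, Corollary~\ref{kahler} therefore gives
\[
\dim\PA(X,D)=\dim F^1H^2(U,\CC)+\sum_{x\in Z}(\mu_x-\tau_x).
\]

\begin{Definition}
A point $y\in D$ is an \emph{Euler point} if a reduced local equation $f$ of $D$ satisfies $\xi f=f$ for some germ of vector field $\xi$ vanishing at $y$. We say that $D$ is \textbf{\textit{strongly Euler homogeneous in codimension two}} if the Euler points are dense in each component of $Z$ which has codimension two in $X$.
\end{Definition}

This holds for normal divisors and for locally quasihomogeneous divisors, including normal crossings and hyperplane arrangements.

By~\cite{Whitney} there is a subset $Z'\subset Z$, whose complement in $Z$ is analytic of codimension at least three in $X$, with the following property. At each $y\in Z'$ the set $Z$ is smooth of codimension two, and every limit at $y$ of tangent hyperplanes to $D\setminus Z$ contains $T_yZ$. The latter is Whitney's condition (a). We write $I$ for the ideal of $Z$.

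\begin{Lemma}\label{weights}
Let $y\in Z'$ be a point at which $D=\{f=0\}$ does not have normal crossings. Let $\xi\in\TT_y$ vanish at $y$, and put $\chi=(\xi f/f)(y)$. Then the eigenvalues $\lambda_1,\lambda_2$ of $\xi$ on $I/\mm_yI$ are positive rational multiples of $\chi$.
\end{Lemma}

\begin{proof}
We use the formal Jordan decomposition, as in~\cite{Saito71}. The semisimple parts of $\xi$ on the algebras $\OO/\mm_y^k$ define a derivation of the completed local ring, which preserves $I$ and $(f)$. Choose eigenvectors $z_1,z_2$ generating $I$, further eigenvectors $t_i$ completing them to formal coordinates, and an eigenvector $\hat f$ generating $(f)$. The eigenvalue of $\hat f$ is $\chi$. So each monomial $z_1^az_2^b$ occurring in $g=\hat f(z_1,z_2,0)$ satisfies
\begin{equation}\label{wt}
a\lambda_1+b\lambda_2=\chi.
\end{equation}

Suppose that $z_2^2$ divides $g$. Then $\hat f$, $\hat f_{z_1}$ and $\hat f_{z_2}$ vanish on the formal $z_1$-axis. The differential $d\hat f$ does not vanish identically on this axis, since $\hat f$ and its partial derivatives generate an ideal containing a power of $I$. The leading coefficient of $df$ along the axis is thus a nonzero combination of the $dt_i$. By Artin's theorem~\cite{Artin}, this formal arc in $D$ can be approximated to any order by convergent arcs in $D$. Along a sufficiently close one, $df$ has the same leading coefficient, which contradicts condition (a). Hence $z_2^2$ does not divide $g$, and likewise $z_1^2$ does not.

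We have $f\in I^2$, because $f$ and $df$ vanish on $Z$. The quadratic part of $g$ is degenerate, since otherwise $D$ would have normal crossings at $y$ by the Morse lemma with parameters. So if $z_1z_2$ occurs in $g$, then $z_1^2$ and $z_2^2$ occur as well. In every case $g$ contains monomials $z_1^az_2^b$ and $z_1^{a'}z_2^{b'}$ with $a,b'\geq2$ and $a',b\leq1$. Solving \eqref{wt} gives
\[
\lambda_1=\frac{b'-b}{ab'-a'b}\,\chi,\qquad\lambda_2=\frac{a-a'}{ab'-a'b}\,\chi. \qedhere
\]
\end{proof}

\begin{Theorem}\label{euler}
The following are equivalent.
\begin{enumerate}
\item The divisor $D$ is strongly Euler homogeneous in codimension two.
\item The sheaf $\cK$ is zero.
\item For every open $V\subset X$, every log Picard algebroid on $(V,D)$ with zero periods is locally trivial.
\end{enumerate}
\end{Theorem}

\begin{proof}
The equivalence of (2) and (3) follows from Theorem~\ref{class} applied to balls.

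Assume (1), and suppose that $\cK$ has a nonzero local section $u$. Its support meets $Z'$, so we may assume that $u$ is a nonzero series \eqref{series} on a polydisc $V$ with $Z\cap V\subset Z'$. By condition (a), $f$ restricts to a reduced germ on each slice $t=\mathrm{const}$. The fields $f\partial_{z_1}$, $f\partial_{z_2}$ and $f_{z_1}\partial_{z_2}-f_{z_2}\partial_{z_1}$ are logarithmic and tangent to the slices. By Proposition~\ref{curves}(1), the analytic sets
\[
\{t: u_{ab}(t)=0\text{ whenever }a+b>k\},\qquad k=1,2,\dots,
\]
cover $Z\cap V$. By Baire's theorem one of them is all of $Z\cap V$, so $u$ is a finite sum. Let $k$ be the largest value of $a+b$ which occurs.

Choose an Euler point $y\in Z\cap V$ at which the part of $u$ with $a+b=k$ is nonzero. There is a field $\xi\in\TT_y$ vanishing at $y$ whose eigenvalues $\lambda_1,\lambda_2$ on $I/\mm_yI$ are positive. This is clear at a normal crossing, and follows from Lemma~\ref{weights} otherwise. Since $\xi$ is tangent to $Z$ and vanishes at $y$, the value at $y$ of the part of $\xi u$ with $a+b=k$ is obtained from the corresponding part of $u$ by applying the normal linear part of $\xi$. Putting this linear part in triangular form, we see that it acts with the nonzero eigenvalues $-(a\lambda_1+b\lambda_2)$. Thus $\xi u\neq0$, a contradiction.

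Conversely, suppose (1) fails. Then some nonempty open set $W\subset Z'$ contains no Euler points, and in particular no normal crossings. If $\xi\in\TT_y$ vanishes at $y\in W$, then $\chi=0$, for otherwise dividing $\xi$ by the unit $\xi f/f$ would make $y$ an Euler point. Hence $\lambda_1=\lambda_2=0$ by Lemma~\ref{weights}. After shrinking $W$, the restrictions of logarithmic vector fields span an involutive subbundle $\mathcal F\subset\TT_W$. The sheaf $\TT$ acts on the line bundle $\OO_W\cdot z_1^{-1}z_2^{-1}\subset\cH$, and a field vanishing along $W$ acts as multiplication by $-(\lambda_1+\lambda_2)=0$. The action is therefore a flat connection along $\mathcal F$. By the Frobenius theorem it has nonzero local flat sections, and these belong to $\cK$.
\end{proof}

\section{Meromorphic line bundles}\label{sec3}

A \emph{meromorphic line bundle} on $(X,D)$ is a locally free $\OO_X(*D)$-module $\MM$ of rank one. Its Atiyah algebroid $\cA_\MM$ consists of the derivations $a$ of $\MM$ with symbol in $\TT$ such that $a(s)\in\OO_Xs$ for a local generator $s$. This condition does not depend on $s$. Indeed, a unit $h$ of $\OO_X(*D)$ is locally a holomorphic unit times a Laurent monomial in the equations of the branches of $D$, so $\xi h/h$ is holomorphic for all $\xi\in\TT$. Each generator defines a flat connection, so $\cA_\MM$ is a locally trivial log Picard algebroid. For normal crossings it is the algebroid defined in~\cite{GL}.

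\begin{Definition}
A \textbf{\textit{punctured meromorphic line bundle}} on $(X,D)$ is a meromorphic line bundle $\MM$ on $(X^\circ,D)$. It is \textbf{\textit{admissible}} if its sheaf of symmetries $\iota_*\cA_\MM$ surjects onto $\TT$. We write $\Pica(X,D)$ for the group of isomorphism classes of admissible bundles. A \textbf{\textit{prequantization}} of a log Picard algebroid $\cA$ is a punctured meromorphic line bundle $\MM$ together with an isomorphism $\cA\cong\iota_*\cA_\MM$.
\end{Definition}

\subsection{The total space}

There is also a formulation which makes no reference to the singular locus.

\begin{Definition}
A \textbf{\textit{realization}} of $\cA$ is a connected complex manifold $M$ with a holomorphic $\CC^*$-action and an invariant holomorphic map $p:M\to X$ which is a principal bundle over $U$, together with an isomorphism of $\OO_X$-modules
\[
\cA\cong(p_*\TT_M)^{\CC^*}
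\]
which preserves brackets and sends $e$ to the generator of the action.
\end{Definition}

The identity $[a,he]=\sigma(a)(h)e$ shows that the vector field corresponding to $a$ projects to $\sigma(a)$.

We recall the total space of a meromorphic line bundle $\MM$ along a smooth divisor~\cite[\S3.1]{GL}. Over $U$ it is the principal bundle whose functions of weight one are the sections of $\MM$. Near a point of the divisor, choose coordinates $(z,t)$ with $D=\{z=0\}$, and a generator $s$. The total space is then covered by charts $(x_k,y_k,t)$, $k\in\ZZ$, where
\begin{equation}\label{charts}
x_k=z^{-k}s,\qquad y_k=z^{k+1}s^{-1},\qquad z=x_ky_k .
\end{equation}
Its fibres over the divisor are infinite chains of rational curves.

\begin{Lemma}\label{total}
Let $\MM$ be a punctured meromorphic line bundle with total space $p:M\to X^\circ\subset X$. Then $(p_*\TT_M)^{\CC^*}=\iota_*\cA_\MM$.
\end{Lemma}

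\begin{proof}
Both sheaves are direct images from $X^\circ$, and they agree over $U$. In the chart \eqref{charts}, the coordinates $x_k,y_k$ have weights $1,-1$. Expanding in power series, we find that the invariant vector fields are the combinations of $x_k\partial_{x_k}$, $y_k\partial_{y_k}$ and the $\partial_{t_i}$ with coefficients holomorphic in $(z,t)$. The monomial substitution \eqref{charts} is unimodular, so for every $k$ this is the module spanned by $s\partial_s$, $z\partial_z$ and the $\partial_{t_i}$. That module is $\cA_\MM$.
\end{proof}

\subsection{Classification of admissible bundles}

For a punctured meromorphic line bundle, put $c_1(\MM)=c_1(\MM|_U)$ and $\irr\MM=\irr\cA_\MM$.

\begin{Theorem}\label{pic}
For any pair $(X,D)$ there is an exact sequence
\[
H^1(U,\ZZ(1))\overset{\epsilon}{\to}H^1(X,\OO)\to\Pica(X,D)\xrightarrow{(c_1,\,\irr)}H^2(U,\ZZ(1))\oplus\cK(X)\xrightarrow{\epsilon-\kappa}H^2(X,\OO).
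\]
If $X$ is projective, the bundles with zero irregularity form a subgroup isomorphic to $H^2_{\mathcal D}(U,\ZZ(1))$. If moreover $D$ is strongly Euler homogeneous in codimension two, then
\[
\Pica(X,D)\cong H^2_{\mathcal D}(U,\ZZ(1)).
\]
\end{Theorem}

\begin{proof}
We use Brylinski's description of $\OO^\times(*D)$ as a cone (\cite{Bry}, \cite[\S3.2]{GL}), which on $X^\circ$ can be seen as follows. Let $\Lambda$ be $\ZZ(1)$ or $\CC$. On $X^\circ$ we have $R^kj_*\Lambda=0$ for $k\geq2$, so the cone of $Rj_*\Lambda\to\OO$ is a single sheaf $\cG_\Lambda$, an extension of $R^1j_*\Lambda$ by $\OO/\Lambda$. The sheaf $\cG_\CC$ consists of the closed logarithmic $1$-forms. Over $U$, the exponential identifies $\cG_{\ZZ(1)}\to\cG_\CC$ with $d\log$ on $\OO^\times$. A section of $\cG_{\ZZ(1)}$ thus restricts to a unit $h$ off $D$ for which $dh/h$ is logarithmic, that is, to a section of $\OO^\times(*D)$. The resulting map $\cG_{\ZZ(1)}\to\OO^\times(*D)$ is an isomorphism on the subsheaves $\OO^\times$ and on the quotients, which record the integer residue of $dh/h$. So it is an isomorphism.

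Now replace the first complex in \eqref{three} by $R\Gamma(U,\ZZ(1))$, and call the new first map $\epsilon_\ZZ$. We have shown that $H^2(\Fib r\epsilon_\ZZ)$ is the group of punctured meromorphic line bundles. Its map to $\PA(X^\circ,D)$ applies $d\log$ to transition functions, so it is $\MM\mapsto\cA_\MM$. We obtain the analogues of \eqref{irrseq} and \eqref{ladder} for this group. By Proposition~\ref{extend}, $\MM$ is admissible exactly when $\irr\MM\in\cK(X)$, and the diagram chase of Theorem~\ref{class} gives the exact sequence.

The analogue of \eqref{irrseq} identifies the kernel of $\irr$ with $H^2(\Fib\epsilon_\ZZ)$. For $X$ projective, $H^2_{\mathcal D}(U,\ZZ(1))$ is by definition~\cite{EV} the second cohomology of
\[
\Fib\big(R\Gamma(U,\ZZ(1))\oplus R\Gamma(Y,\Omega_Y^{\geq1}(\log E))\to R\Gamma(Y,\Omega_Y^\bullet(\log E))\big),
\]
and this complex is quasi-isomorphic to $\Fib\epsilon_\ZZ$. The last assertion follows from Theorem~\ref{euler}.
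\end{proof}

\subsection{Geometric prequantization}

The proof of the prequantization theorem in~\cite{GL} compares two Hodge-theoretic classifications. We argue locally instead, using the rank one case of Deligne's method for extending flat connections~\cite{Del70}.

\begin{Proposition}\label{local}
Let $\cA$ be a locally trivial log Picard algebroid on $(X,D)$, let $L$ be a holomorphic line bundle on $U$, and let $\phi:\cA|_U\to\cA_L$ be an isomorphism. There is a unique meromorphic line bundle $\MM\subset j_*L$ extending $L$ for which $\phi$ extends to an isomorphism $\cA\to\cA_\MM$.
\end{Proposition}

\begin{proof}
Through $\phi$, the sheaf $\cA$ acts on $j_*L$. Call a nowhere vanishing section $s$ of $L$ over $V\setminus D$ a \emph{logarithmic frame} if $a(s)/s$ extends holomorphically across $D$ for every local section $a$ of $\cA|_V$.

Logarithmic frames exist locally. Let $V$ be a small ball on which $\cA$ has a flat connection $\nabla$, and in which $D$ has finitely many irreducible components $\{f_k=0\}$. Then $\nabla$ is a flat connection on $L|_{V\setminus D}$. Let $s_0$ be a nonzero multivalued flat section, with monodromy $\exp(2\pi i\alpha_k)$ around $\{f_k=0\}$. The meridians generate $H_1(V\setminus D,\ZZ)$, so $s=s_0\prod_kf_k^{-\alpha_k}$ is single valued. It is a logarithmic frame, because
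\[
\nabla_\xi s=-\sum_k\alpha_k\frac{\xi f_k}{f_k}\,s\qquad(\xi\in\TT).
\]

Let $h$ be the ratio of two logarithmic frames on such a ball. Near a smooth point of $D$, the form $dh/h$ is closed and logarithmic, and its residue is an integer since $h$ is single valued. The residue takes a constant value $m_k$ on the connected set $\{f_k=0\}\setminus Z$. Then $h\prod_kf_k^{-m_k}$ and its inverse are holomorphic on $V^\circ$, and hence on $V$. So $h$ is a unit of $\OO_X(*D)$.

The logarithmic frames therefore generate a meromorphic line bundle $\MM$. The action of $\cA$ gives a morphism of extensions $\cA\to\cA_\MM$, which is necessarily an isomorphism. The local generators of any other solution are logarithmic frames, and this proves uniqueness.
\end{proof}

\begin{Theorem}\label{preq}
Let $X$ be a complex manifold, $D$ a reduced divisor, and $\cA$ a log Picard algebroid on $(X,D)$. The following are equivalent.
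\begin{enumerate}
\item $\cA$ has integral periods on $U=X\setminus D$.
\item $\cA$ has a prequantization.
\item $\cA$ has a realization.
\end{enumerate}
When they exist, the prequantizations form, up to isomorphism, a torsor for $H^1(U,\CC^*)$. Each of them extends to a meromorphic line bundle near a point $x\in Z$ if and only if $\cA$ is trivial near $x$.
\end{Theorem}

\begin{proof}
Assume (1). Consider the sequence $1\to\CC^*\to\OO_U^\times\to\Omega^{1,\mathrm{cl}}_U\to0$. Its connecting map sends the class of $\cA|_U$ to $\exp c(\cA)\in H^2(U,\CC^*)$, which is trivial by integrality. So, as in Weil's theorem, there is a line bundle $L$ on $U$ with an isomorphism $\phi:\cA|_U\to\cA_L$. The algebroid $\iota^*\cA$ is locally trivial by \eqref{nc}. Proposition~\ref{local}, applied on $X^\circ$, extends $(L,\phi)$ to an isomorphism $\iota^*\cA\cong\cA_\MM$. By Lemma~\ref{hartogs},
\[
\cA=\iota_*\iota^*\cA\cong\iota_*\cA_\MM,
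\]
which proves (2). Lemma~\ref{total} shows that (2) implies (3). If (3) holds, then $c(\cA)$ is the Chern class of a line bundle on $U$, and (1) follows.

By the uniqueness in Proposition~\ref{local}, prequantizations correspond bijectively to pairs $(L,\phi)$. Two such pairs differ by a line bundle with flat connection on $U$, which gives the torsor structure.

If $\cA$ is trivial on a neighbourhood $V$ of $x$, then Proposition~\ref{local} extends $(L,\phi)$ over $V$, and by uniqueness the result agrees with $\MM$ on $V^\circ$. Conversely, if $\MM$ extends to $\MM'$ on $V$, then $\cA|_V\cong\cA_{\MM'}$ by Lemma~\ref{hartogs}, and this algebroid is locally trivial.
\end{proof}

Together with Corollary~\ref{loctriv}, the theorem also settles the problem for bundles defined on all of $X$.

\begin{Corollary}
For any pair $(X,D)$, a log Picard algebroid $\cA$ is the Atiyah algebroid of a meromorphic line bundle on $(X,D)$ if and only if it is locally trivial and has integral periods. Equivalently, $\irr\cA=0$ and $c(\cA)$ is an integral class with zero image in $H^0(X,R^2j_*\CC)$.
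\end{Corollary}

\subsection{Blowups and the missing fibres}

The realization constructed above has empty fibres over $Z$. When the irregularity is zero these can be filled in, although not always by curves.

\begin{Proposition}\label{surj}
Let $\cA$ be a log Picard algebroid with integral periods and $\irr\cA=0$.
\begin{enumerate}
\item There is a realization of $\cA$ for which $p:M\to X$ is surjective.
\item If, in some realization, $p^{-1}(x)$ has dimension one at one of its points, then $\cA$ is trivial near $x$.
\end{enumerate}
The hypothesis $\irr\cA=0$ is automatic if $D$ is strongly Euler homogeneous in codimension two.
\end{Proposition}

\begin{proof}
By Proposition~\ref{extend}, $\cA=\pi_*\cB$ for an algebroid $\cB$ on $(Y,E)$, which has the same periods. Let $q:M\to Y$ be the total space of a prequantization of $\cB$, and put $p=\pi\circ q$. Then $(p_*\TT_M)^{\CC^*}=\pi_*\cB=\cA$. The image of $q$ is $Y\setminus\Sing E$, so $p$ is surjective by \eqref{res}.

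For (2), choose a germ of smooth hypersurface $S\subset M$ meeting the fibre only at the given point. Since $\dim S=n$, a suitable representative of $S$ is a finite branched cover, of degree $k$ say, of a neighbourhood $V$ of $x$. Away from $D$, the pullback of the principal bundle to $S$ has a tautological section. Its norm trivializes the $k$-th power of the bundle on $V\setminus D$. Hence $c(\cA)|_{V\setminus D}=0$, and Corollary~\ref{loctriv} applies. The last assertion follows from Theorem~\ref{euler}.
\end{proof}

\section{Explicit constructions}\label{sec4}

\subsection{Bundles with zero irregularity}

Let $f,g$ be global units of $\OO_X(*D)$. Deligne's line bundle $L$ on $U$~\cite{Del91} has a frame $s_w$ for each local branch $w$ of $\log g$, and carries a connection, with
\[
s_{w+2\pi i}=f\,s_w,\qquad\nabla s_w=\frac{w}{2\pi i}\frac{df}{f}\,s_w .
\]
The curvature $\omega=\frac1{2\pi i}\frac{dg}{g}\wedge\frac{df}{f}$ takes holomorphic values on $\TT$. Adding $\omega$ to the bracket of the trivial algebroid $\OO_X\oplus\TT$ gives a log Picard algebroid $\cA_\omega$, and $\nabla$ identifies $\cA_\omega|_U$ with $\cA_L$. By Proposition~\ref{local} on $X^\circ$, the bundle $L$ extends to a prequantization of $\cA_\omega$, which we denote by $\MM(f,g)$.

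\begin{Example}
Let $D$ be the coordinate triangle in $\PP^2$, with affine coordinates $x,y$. It is shown in \cite[Example 3.25]{GL} that no meromorphic line bundle on $(\PP^2,D)$ has Atiyah algebroid $\cA_\omega$ for $(f,g)=(x,y)$. The prequantization $\MM(x,y)$ is generated by $s_w$ along $\{x=0,\,y\neq0\}$, and by $\exp(-w\log x/2\pi i)\,s_w$ along $\{y=0,\,x\neq0\}$. A circuit around the origin in the axis $\{x=0\}$ multiplies the generator by $x$, and so shifts the chain of rational curves in the total space by one step.
\end{Example}

For normal crossings, these bundles give a description of admissibility which does not mention algebroids.

\begin{Theorem}
Suppose $D$ has normal crossings. A punctured meromorphic line bundle is admissible if and only if, on each coordinate polydisc $V$ in which $D=\{z_1\cdots z_m=0\}$, it is isomorphic to
\[
\bigotimes_{1\leq k<l\leq m}\MM(z_k,z_l)^{\otimes n_{kl}}
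\]
for some integers $n_{kl}$. These integers are unique.
\end{Theorem}

\begin{proof}
Admissibility is a local condition, and the displayed bundles are admissible. By Theorems~\ref{euler} and~\ref{pic}, $c_1$ identifies $\Pica(V,D)$ with $H^2(V\setminus D,\ZZ(1))$. The curvature formula shows that the classes $c_1(\MM(z_k,z_l))$ form a basis of this group.
\end{proof}

\begin{Example}\label{cone}
Let $D\subset\PP^3$ be the cone over a smooth plane cubic $C$. Here $Z$ is the vertex, so $\cH=0$. Projection from the vertex makes $U$ a line bundle over $\PP^2\setminus C$. Hence $H^2(U,\CC)\cong\CC^2$ equals $F^1\cap W_3$, and $\PA(\PP^3,D)\cong\CC^2$. For a ball $V$ about the vertex, $V\setminus D$ is a punctured disc bundle over $\PP^2\setminus C$ with torsion Euler class. By the Gysin sequence, $H^2(U,\CC)\to H^2(V\setminus D,\CC)$ is injective. So no nontrivial algebroid is trivial near the vertex, although all have weight three. Those in a lattice of rank two are prequantizable.
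\end{Example}

\subsection{Irregular bundles}

For the rest of the paper, let
\[
g(z_1,z_2)=z_1^4+z_2^5+z_1^2z_2^3 .
\]
This is the non-quasihomogeneous singularity of type $W_{12}$, with $\mu=12$ and $\tau=11$. The origin is not an Euler point, since $g\notin(g_{z_1},g_{z_2})$. By Lemma~\ref{weights}, every logarithmic vector field has traceless linear part and so kills $z_1^{-1}z_2^{-1}$. This class spans $\cK_0$ by Proposition~\ref{curves}. On a small ball, the bundles on the complement of the origin with transition functions $\exp(\lambda/z_1z_2)$, $\lambda\in\CC$, are therefore admissible. They prequantize pairwise non-isomorphic algebroids, all with zero periods.

\begin{Example}
Let $X$ be a projective K3 surface. By finite determinacy, a sufficiently ample linear system contains a curve having the singularity $g$ at a given point $x$. Let $D$ be its reduction. Under Serre duality, $\kappa(z_1^{-1}z_2^{-1})$ is the functional which evaluates a holomorphic $2$-form at $x$. So $\kappa:\cK(X)\to H^2(X,\OO)\cong\CC$ is surjective. By Theorem~\ref{pic}, \emph{every} class in $H^2(U,\ZZ(1))$ is the Chern class of an admissible bundle, although $F^1H^2(U,\CC)$ is a proper subspace of $H^2(U,\CC)$.
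\end{Example}

We conclude by showing that Proposition~\ref{surj}(1) fails without a hypothesis on the irregularity.

\begin{Theorem}
There are a reduced divisor $D\subset\CC^6$ and a log Picard algebroid on $(\CC^6,D)$ with zero periods, such that the origin is not in the image of any realization.
\end{Theorem}

\begin{proof}
Use coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ and put $S=x_1y_1+x_2y_2+x_3y_3$. Let $D$ be the reduced zero set of the polynomial
\[
S^4\,g(x_1x_3/S,\,x_2)=x_1^4x_3^4+x_2^5S^4+x_1^2x_2^3x_3^2S^2,
\]
and let $Z_0=\{x_1=x_2=0\}$. Near a point of $Z_0$ with $S\neq0$, the functions $z_1=x_1x_3/S$ and $z_2=x_2$ are part of a coordinate system $(z_1,z_2,t)$ in which $D=\{g(z_1,z_2)=0\}$. In particular $Z_0\subset Z$.

Let $\MM$ be the punctured meromorphic line bundle with generators $s_i$ on $\{x_i\neq0\}$, for $i=1,2$, related by
\[
s_2=\exp(v)\,s_1,\qquad v=\frac{y_3}{x_1x_2}.
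\]
Its Chern class is zero. Up to sign, its irregularity is the class $[v]\in\cH(\CC^6)$, which is supported on $Z_0$. The identity
\[
\frac1{z_1z_2}=v+\frac{y_1}{x_2x_3}+\frac{y_2}{x_1x_3}
\]
shows that $[v]=z_1^{-1}z_2^{-1}$ in the coordinate systems above. In these coordinates, a logarithmic vector field is a combination of the $\partial_{t_i}$ plus a family of logarithmic vector fields for the curve $\{g=0\}$, so it kills $[v]$. Thus for every local section $\xi$ of $\TT$, the class $\xi[v]$ is supported on $Z_0\cap\{S=0\}$. This set has codimension three, so $\xi[v]=0$. By Proposition~\ref{extend}, $\cA=\iota_*\cA_\MM$ is a log Picard algebroid.

The vector fields
\[
\xi_1=x_2\partial_{y_3}-x_3\partial_{y_2},\qquad\xi_2=x_3\partial_{y_1}-x_1\partial_{y_3},\qquad\xi_3=x_1\partial_{y_2}-x_2\partial_{y_1}
\]
kill $x_1,x_2,x_3$ and $S$, so they are logarithmic. They satisfy $\sum x_i\xi_i=0$. Since $\xi_1v=1/x_1$, $\xi_2v=-1/x_2$ and $\xi_3v=0$, they have global lifts $a_i\in\cA$ given by
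\[
a_1s_1=-s_1/x_1,\quad a_1s_2=0,\qquad a_2s_1=0,\quad a_2s_2=-s_2/x_2,\qquad a_3s_1=a_3s_2=0 .
\]
These lifts satisfy
\begin{equation}\label{relation}
e=-(x_1a_1+x_2a_2+x_3a_3).
\end{equation}

Suppose that a realization $M$ has a point $m$ over the origin. Then \eqref{relation} is an identity of holomorphic vector fields on $M$, and each $a_i$ kills each function $x_k$. So $e$ vanishes at $m$, and its linear part $-\sum_i dx_i\otimes a_i(m)$ has square zero. This linear part generates a representation of $\CC^*$, so it is also semisimple, and hence zero. Linearizing the action of the unit circle at $m$, we find that $e$ vanishes near $m$. This is impossible, because the action is free on the dense open set $p^{-1}(U)$.
\end{proof}

\end{document}
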